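# The Kawaguchi–Silverman Conjecture for Rational Self-Maps of Projective Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dominant rational self-maps of a projective bundle that cover a self-map of the base and are morphisms on the generic fibre. From Vojta's height inequality, whose proof has recently been announced, we deduce two results in arbitrary dimension and rank. First, outside an explicit class of twisted power maps, the Kawaguchi–Silverman conjecture passes from a cohomologically hyperbolic base to the bundle along orbits that are generic in the base. Second, over a toric variety the conjecture holds, with no exceptions, for every such map covering a monomial map. Both rest on an unconditional inequality between divisors, obtained from the linear relations among functions supported on the critical locus.

## 1. Introduction

Let $f$ be a dominant rational self-map of a projective variety over $\overline{\mathbb Q}$. The dynamical degree $\lambda_1(f)$ is the exponential growth rate of the degrees of its iterates. The arithmetic degree $\alpha_f(x)=\lim h(f^n(x))^{1/n}$ is the growth rate of an ample height along an orbit. Kawaguchi and Silverman [KS16, Sil14] conjectured that $\alpha_f(x)=\lambda_1(f)$ whenever the orbit of $x$ is well defined and Zariski dense.

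For projective bundles, progress has come from the scarcity of endomorphisms. Amerik [Am03] and Amerik–Kuznetsova [AK17] found that endomorphisms of degree greater than one on the fibres place strong restrictions on the bundle. Lesieutre–Satriano [LS21] and Nasserden–Zotine [NZ23] studied the conjecture for bundles over curves. González-Anaya, Nasserden and Zotine [GNZ25] proved it for endomorphisms $\psi$ of projectivized toric bundles that cover a toric morphism $\varphi$. They showed that $\lambda_1(\psi)=\lambda_1(\varphi)$ unless the projective bundle is trivial, so that the base supplies all of the required height growth.

This rigidity disappears once the map may degenerate on some fibres. Let $\mathcal E$ be a vector bundle of rank $r+1\ge 2$ on a projective variety $X$, with projection $\pi\colon\mathbb P(\mathcal E)\to X$. Extending the terminology of [GNZ25], we call a dominant rational self-map $\psi$ of $\mathbb P(\mathcal E)$ a *rational based map* if $\pi\circ\psi=\varphi\circ\pi$ for a rational self-map $\varphi$ of $X$, and $\psi$ is a morphism on the generic fibre. In a trivialization,
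$$\psi(b,z)=(\varphi(b),F_b(z)),$$
where $F$ consists of $r+1$ forms of some degree $d$ over $k=\overline{\mathbb Q}(X)$ with no nontrivial common zero over $\bar k$. We call $d$ the *relative degree*. Then $\lambda_1(\psi)=\max\{d,\lambda_1(\varphi)\}$, and every $d\geq1$ occurs for every $\mathcal E$ and $\varphi$. For instance,
$$\psi(u,v,y)=\Bigl(u^2v,\ uv,\ \frac{y^3+u}{(u+v-1)y+1}\Bigr)$$
has $d=3$ and $\lambda_1(\varphi)=(3+\sqrt5)/2$. Here the conjecture says that cancellation between numerator and denominator can never hold the heights of a dense orbit down to the growth rate of the base.

This is a problem about greatest common divisors. Our arithmetic input is Vojta's inequality, stated in Subsection 2.2. A proof of it was announced in December 2026 [OAI26]. We have not checked that recent preprint, so we keep the inequality as an explicit hypothesis. Given [OAI26], the results below are unconditional.

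A sequence is *generic* if each proper closed subset contains only finitely many of its terms. A *factor* of $(X,\varphi)$ is a pair $(X_0,\varphi_0)$ with a dominant rational map $X\dashrightarrow X_0$ intertwining $\varphi$ and $\varphi_0$. Extend $\varphi^*$ to an automorphism $\sigma$ of $\bar k$, and write $P^\sigma$ for the result of applying it to the coefficients of a form $P$. We say that $\psi$ is of *power type* if there are independent linear forms $P_0,\dots,P_r$ over $\bar k$, a permutation $\tau$, and $c_i\in\bar k^*$ such that
$$P_i^\sigma\circ F=c_iP_{\tau(i)}^d\qquad(0\le i\le r).$$

The first theorem allows any base.

**Theorem 1.1.** *Assume Vojta's inequality. Let $\psi$ be a rational based map of relative degree $d>\lambda_1(\varphi)$ that is not of power type. Suppose that $x$ has a well-defined Zariski dense orbit whose image in $X$ is generic. Then at least one of the following holds:*

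1. *$h(\psi^n(x))\asymp d^n$;*
2. *$(X,\varphi)$ has a factor of positive dimension on which the image of the orbit has arithmetic degree $1$.*

The second alternative cannot occur if $\varphi$ is *cohomologically hyperbolic*, that is, if one of its dynamical degrees is strictly larger than all the others.

**Corollary 1.2.** *Assume Vojta's inequality. Let $\psi$ be a rational based map, not of power type, over a cohomologically hyperbolic map $\varphi$. Suppose that $x$ has a well-defined Zariski dense orbit whose image in $X$ is generic. If $d>\lambda_1(\varphi)$, or if the image orbit has arithmetic degree $\lambda_1(\varphi)$, then $\alpha_\psi(x)=\lambda_1(\psi)$.*

*In particular, the conjecture holds for the generic orbits of every triangular rational map*
$$(x_1,\dots,x_N)\mapsto\bigl(f_1(x_1),f_2(x_1,x_2),\dots,f_N(x_1,\dots,x_N)\bigr)$$
*with $\deg_{x_i}f_i\ge2$ for all $i$ and with no stage of power type.*

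Over toric varieties we can remove all of the side conditions. A *monomial map* is a rational self-map that restricts to an isogeny of the dense torus. Every surjective toric endomorphism is one.

**Theorem 1.3.** *Assume Vojta's inequality. Let $\mathcal E$ be any vector bundle on a projective toric variety, and let $\psi$ be a rational based map of $\mathbb P(\mathcal E)$ over a monomial map $\varphi$. Then $\alpha_\psi(x)=\lambda_1(\psi)$ for every point $x$ with a well-defined Zariski dense orbit. If $d>\lambda_1(\varphi)$, then moreover $h(\psi^n(x))\asymp d^n$.*

The last assertion is the positivity of the canonical height predicted in [Sil14].

The closest general result for rational maps is Matsuzawa's theorem [Mat25] that the arithmetic degree of a generic orbit is one of the ratios $\lambda_i/\lambda_{i-1}$; see [SXY25] for dense orbits of morphisms. For our maps, it leaves open that the heights grow only as fast as they do on the base. The use of Vojta's inequality on blow-ups to control common divisors goes back to Silverman [Sil05], and Looper [Loo21] applied inequalities of this kind to uniform boundedness in dynamics. Our Wronskian computation adapts the method of Brownawell–Masser [BM86] and Voloch [Vol85].

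We do not settle the conjecture for all rational based maps. Bases with a factor of subexponential height growth, such as translations, remain open. So do maps of power type over general bases.

Section 2 collects the results that we quote. Section 3 constructs a factor of $\psi$ from its critical divisors, and Section 4 proves an inequality between divisors on that factor. Section 5 proves Theorem 1.1 and Corollary 1.2, and Section 6 proves Theorem 1.3. The Appendix characterizes maps of power type. Varieties are irreducible and defined over $\overline{\mathbb Q}$.

## 2. Background

### 2.1. Dynamics

We write $h$ for an ample Weil height, normalized so that $h\ge1$. The following facts are standard.

**Lemma 2.1.** *Let $g\colon Y\dashrightarrow Y'$ be a rational map of projective varieties.*

1. *On the domain of $g$ we have $h(g(y))\le Ch(y)$.*
2. *If $D$ is a big divisor on $Y$, then $h\le Ch_D+O(1)$ outside a proper closed subset.*
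3. *If $g$ is regular and quasi-finite on an open set $V$, then $h(y)\le Ch(g(y))$ on all of $V$.*

Part (3) follows by applying (2) on the graph of $g$ and using Noetherian induction.

The *multipliers* of a dominant rational self-map $f$ of $Y$ are the ratios $\lambda_i(f)/\lambda_{i-1}(f)$ for $1\le i\le\dim Y$. They form a non-increasing sequence, and $f$ is cohomologically hyperbolic exactly when none equals $1$. A statement holds for *almost all* $n$ if the exceptions have Banach density zero.

**Proposition 2.2.** *Let $f$ be a dominant rational self-map, and let $(y_n)$ be a well-defined Zariski dense orbit.*

1. [BGT15] *For each proper closed subset $Z$, we have $y_n\notin Z$ for almost all $n$.*
2. [BGT10] *If $f$ is an étale endomorphism of a quasi-projective variety, then $(y_n)$ is generic.*
3. [DN11] *Given a factor of $f$, the multipliers of $f$ are those of the factor together with the ratios of successive relative dynamical degrees.*
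4. [Mat25, Theorem 2.2] *If $(y_n)$ is generic, then its arithmetic degree exists and is a multiplier of $f$.*

In (1) and (2), the cited theorems also allow infinite arithmetic progressions of returns to $Z$. These do not occur here, since every such progression in a dense orbit is dense. Part (3) is the product formula combined with log-concavity.

**Lemma 2.3.** *Let $(y_n)$ be a generic orbit of $f$, and let $\rho>\lambda_1(f)$. Then $h(y_{n+j})\le C\rho^jh(y_n)$ for all large $n$ and all $j\ge0$.*

*Proof.* We may assume that the variety has positive dimension, so that $h(y_n)\to\infty$ by Northcott's theorem. Let $H$ be ample. For large $t$, Siu's inequality below shows that $\frac12\rho^tH-(f^t)^*H$ is big on a resolution of $f^t$. Hence $h(y_{n+t})\le\rho^th(y_n)$ for all large $n$. Iterate this, and use Lemma 2.1(1) for the remaining steps. ∎

### 2.2. Positivity and Vojta's inequality

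We write $D\preceq D'$ if $D'-D$ is pseudo-effective. *Siu's inequality* [Laz04, Theorem 2.2.15] states that if $N$ and $A$ are nef on a projective variety of dimension $s$, and $A$ is big, then
$$N\preceq s\,\frac{N\cdot A^{s-1}}{A^s}\,A.$$

**Proposition 2.4** ([BP08]; see also [CP19, Theorem 3.4]). *Let $p\colon Y\to X$ be a surjective morphism of smooth projective varieties with connected fibres, and let $N$ be a semiample $\mathbb Q$-divisor. If $K_Y+N$ is big on the generic fibre, then $K_Y-p^*K_X+N$ is pseudo-effective.*

**Vojta's inequality** ([Voj87, Conjecture 3.4.3], [OAI26]). *Let $Y$ be a smooth projective variety over a number field $\mathbb K$, and let $S$ be a finite set of places. Let $D$ be a simple normal crossing divisor, $A$ a big divisor, and $\varepsilon>0$. Then*
$$m_S(D,y)+h_{K_Y}(y)\le\varepsilon h_A(y)+O(1)$$
*for all $y\in Y(\mathbb K)$ outside a proper closed subset. Here $m_S(D,\cdot)$ is the sum of the local heights of $D$ at the places in $S$.*

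Each orbit is defined over a single number field, so the inequality applies to it. Theorem 1.1 uses only the case $D=0$.

### 2.3. Toric geometry

Let $T$ be a torus of positive dimension with character lattice $M$. Let $\varphi$ be an isogeny of $T$, acting on $M$ by the matrix $A$. Then $\lambda_1(\varphi)$ is the spectral radius of $A$, and the Kawaguchi–Silverman conjecture holds for $\varphi$ [Sil14, MS20].

**Lemma 2.5.** *Suppose that $\varphi$ has a dense orbit.*

1. *No eigenvalue of $A$ is a root of unity, and $\lambda_1(\varphi)>1$.*
2. *If $\Xi\subset M$ is finite and nonempty, and $A\Xi$ is a translate of $\Xi$, then $\Xi$ is a point.*
3. *No nonzero effective divisor $D$ on $T$ satisfies $\varphi^*D=D$.*

*Proof.* A root of unity among the eigenvalues would give a nontrivial character invariant under an iterate of $\varphi$. The rest of (1) is Kronecker's theorem. In (2), $A$ permutes the finite set $\Xi-\Xi$, which is therefore $\{0\}$. For (3), apply (2) to the exponents of a Laurent polynomial defining $D$. ∎

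## 3. Properties of rational based maps

Fix a rational based map $\psi$ of relative degree $d$. From now on, $C$ denotes a positive constant that may change from line to line. It does not depend on the indices $n,j,\ell,t$ unless they appear as subscripts.

### 3.1. The canonical height

Consider an orbit whose image $(b_n)$ in $X$ is generic. After discarding finitely many terms, we may write it as $x_n=(b_n,z_n)\in X\times\mathbb P^r$, with $b_{n+1}=\varphi(b_n)$ and $z_{n+1}=F_{b_n}(z_n)$. By Lemma 2.1, we have $h(x_n)\asymp h(b_n)+h(z_n)$.

**Lemma 3.1.**

1. *If $d\le\lambda_1(\varphi)$ and $(b_n)$ has arithmetic degree $\lambda_1(\varphi)$, then $\alpha_\psi(x)=\lambda_1(\psi)$.*
2. *If $d>\lambda_1(\varphi)$, then $\hat h(x)=\lim d^{-n}h(z_n)$ exists, and $h(z_n)=\hat h(x)d^n+O(h(b_n))$.*

*Proof.* Over an open set where the coefficients of $F$ are regular and the resultant is nonzero, the Nullstellensatz gives $|h(F_b(z))-dh(z)|\le Ch(b)$, as in [CS93]. Thus
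$$|h(z_{n+1})-dh(z_n)|\le Ch(b_n).$$
In (1), this gives the upper bound on the growth of $h(x_n)$, and the base gives the lower bound. In (2), sum the telescoping series and apply Lemma 2.3 with $\lambda_1(\varphi)<\rho<d$. ∎

Our task is therefore to rule out $\hat h(x)=0$.

### 3.2. The critical factor

Suppose that $d\ge2$. Let $L=k(\mathbb P^r)$, and write $\sigma$ also for $\psi^*\colon L\to L$, so that $\sigma u=u^\sigma\circ F$. Let $F^{(j)}$ be the fibre part of $\psi^j$. It is a finite endomorphism of $\mathbb P^r_k$ given by forms of degree $d^j$. Denote the support of its ramification divisor by $\Delta_j$. By the chain rule,
$$\Delta_j\subset\Delta_{j+1}\qquad\text{and}\qquad F^{-1}(\Delta_j^\sigma)\subset\Delta_{j+1}.\tag{3.1}$$

**Proposition 3.2.** *If $\bigcup_j\Delta_j$ has finitely many irreducible components, then $\psi$ is of power type.*

The proof is independent of the rest of the argument and is given in the Appendix. Until the end of Section 5, we assume that $\psi$ is not of power type.

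Let $U_j\subset L^*$ be the group of units on $\mathbb P^r_k\setminus\Delta_j$, and let $U=\bigcup_jU_j$. By (3.1), we have $\sigma U_j\subset U_{j+1}$.

**Definition 3.3.** A *unit equation* is a relation
$$\gamma_1+\dots+\gamma_m=1$$
whose terms belong to $U$ and are linearly independent over $k$. Let $\Gamma\subset U$ be the group generated by the terms of all unit equations. Put
$$L_0=\overline{\mathbb Q}(\Gamma),\qquad k_0=\overline{\mathbb Q}(\Gamma\cap k^*).$$

**Proposition 3.4.** *The fields $k_0$ and $L_0$ are stable under $\sigma$. The fields $L_0$ and $k$ are linearly disjoint over $k_0$. The extension $L_0/k_0$ is regular, of transcendence degree $s\ge1$.*

*Proof.* Both $u\mapsto u^\sigma$ and composition with $F$ preserve linear independence over $k$. Hence $\sigma$ carries unit equations to unit equations, which proves stability.

Consider a minimal $k$-linear relation among elements of $\Gamma$. We can write it as $\delta_0=\sum_{i=1}^m a_i\delta_i$, with $a_i\in k^*$ and $\delta_1,\dots,\delta_m$ independent over $k$. Dividing by $\delta_0$ gives a unit equation. Therefore $a_i\delta_i/\delta_0\in\Gamma$, and so $a_i\in\Gamma\cap k^*\subset k_0$. It follows that a $k_0$-basis of the ring $k_0[\Gamma]$ chosen inside $\Gamma$ remains independent over $k$. This is linear disjointness. In particular, $L_0\otimes_{k_0}\bar k$ embeds in the field $L\otimes_k\bar k$, so $L_0/k_0$ is regular.

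By Proposition 3.2, the group $U/k^*$ has infinite rank. Choose $r+1$ elements of $U$ that are multiplicatively independent modulo $k^*$. They are algebraically dependent over $k$, and a minimal linear relation among their monomials gives a unit equation with $m\ge2$. At least one of its terms is transcendental over $k$. Thus $s\ge1$. ∎

Both fields are finitely generated, being subfields of $L$. Choose smooth projective models $Y_0$ of $L_0$ and $X_0$ of $k_0$, with a morphism $p\colon Y_0\to X_0$. We obtain a dominant map
$$\Phi\colon X\times\mathbb P^r\dashrightarrow Y_0$$
and induced dominant self-maps $g$ of $Y_0$ and $\varphi_0$ of $X_0$. We call $(Y_0,g)$ the *critical factor*. The generic fibre $Q$ of $p$ is smooth and geometrically integral of dimension $s$, and $\Phi$ induces a dominant map $\mathbb P^r_k\dashrightarrow Q_k$.

Fix a very ample divisor $H$ on $Y_0$. On any model where $g^j$ becomes a morphism, write $H_j$ for the pullback of $H$ by $g^j$.

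**Lemma 3.5.** *There is a constant $C$ such that $Cd^{-t}H_t-H_0$ is big on the generic fibre over $X_0$ for every $t\ge1$.*

*Proof.* Suppose that $\mathbb P^r_k\dashrightarrow Q_k$, followed by the embedding given by $H$, is defined by forms of degree $a$. Work on a common resolution of the maps involved, and let $\Lambda$ be the hyperplane class of $\mathbb P^r_k$. Let $e\geq1$ be the degree of $\Lambda^{r-s}$ on the generic fibre over $Q_k$. By the projection formula,
$$\Lambda^{r-s}\cdot\Phi^*(H_0^i\cdot H_t^{s-i})=e\,(H_0^i\cdot H_t^{s-i}),$$
where the number on the right is computed on a model of $Q$.

We have $g^t\circ\Phi=\Phi^{\sigma^t}\circ F^{(t)}$ on generic fibres. The map $F^{(t)}$ has degree $d^{tr}$ and multiplies $\Lambda$ by $d^t$. Hence $H_t^s=d^{ts}H_0^s$. Moreover, $\Phi^*H_0\preceq a\Lambda$ and $\Phi^*H_t\preceq ad^t\Lambda$, and all these classes are nef. Hence $H_0\cdot H_t^{s-1}\le a^sd^{t(s-1)}$.

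Siu's inequality now gives $H_0\preceq sa^sd^{-t}H_t$ on the generic fibre. Increasing the constant makes the difference big. ∎

## 4. The Wronskian method

This section proves the following inequality. It is unconditional, and its point is that the constants do not depend on $\ell$.

**Theorem 4.1.** *There are positive constants $c,C$ and an integer $j_0$ with the following property. For all $\ell,t\ge1$, there is a smooth projective variety $Y$ with a birational morphism $Y\to Y_0$ on which*
$$H_\ell\ \preceq\ cK_Y+CH_0+Cd^{-t}H_{\ell+j_0+t}.$$

Call a prime divisor *horizontal* if its valuation is trivial on $k_0$, and *vertical* otherwise. Let $\Sigma_j$ be the sum of the horizontal prime divisors of $Y_0$ along which some element of $U_j\cap L_0$ has a zero or a pole. The sum is finite because $(U_j\cap L_0)/k_0^*$ embeds in the finitely generated group $U_j/k^*$. On a higher model, $\Sigma_j$ denotes the strict transform.

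We first bound $\Sigma_j$ by the canonical class, and then bound $H_\ell$ in terms of $\Sigma_j$.

### 4.1. Critical divisors and the canonical class

**Lemma 4.2.** *For all $j,t\ge1$, on every sufficiently high smooth model $Y\to Y_0$,*
$$\Sigma_j\preceq K_Y+CH_0+Cd^{-t}H_{j+t}.$$

*Proof.* Put $L_j=k_0\cdot\sigma^jL_0$. Since $L_0/k_0$ is regular and $k_0/\sigma^jk_0$ is finite, the tensor product $L_0\otimes_{k_0,\sigma^j}k_0$ is a field, and it is isomorphic to $L_j$.

Choose a smooth projective model $Y'$ of $L_j$ on which $H_j$ and $H_{j+t}$ are defined, with a morphism $p'\colon Y'\to X_0$ induced by $k_0\subset L_j$. Its generic fibre $Q'$ maps birationally onto $Q\otimes_{k_0,\sigma^j}k_0$. Since $K_Q+CH$ is ample for some $C$, the class $K_{Q'}+CH_j$ is big. Lemma 3.5, after base change by $\sigma^j$, then shows that $K_{Q'}+Cd^{-t}H_{j+t}$ is big for an integer $C$ independent of $j$ and $t$. By Proposition 2.4,
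$$0\preceq K_{Y'}-p'^*K_{X_0}+Cd^{-t}H_{j+t}.\tag{4.1}$$

Let $Y$ be a smooth model dominating both $Y_0$ and $Y'$, and let $\nu\colon Y\to Y'$ be the resulting generically finite morphism. We claim that $\nu$ is ramified along every component of $\Sigma_j$, apart from a finite set of prime divisors of $Y_0$ that does not depend on $j$.

The map $\mathbb P^r_k\dashrightarrow Q_k$ is smooth on a dense open set, whose image is open. Hence, for all but finitely many horizontal prime divisors $G$ of $Y_0$, there is a prime divisor $P$ of $\mathbb P^r_k$ with
$$\operatorname{ord}_P|_{L_0}=\operatorname{ord}_G.$$
If such a $G$ occurs in $\Sigma_j$, then an element of $U_j$ has a zero or pole along $P$. Thus $P\subset\Delta_j$, and $F^{(j)}$ has ramification index $e_P\geq2$ along $P$. Consequently $\operatorname{ord}_P$ takes values in $e_P\mathbb Z$ on the nonzero elements of $k\cdot\sigma^jL$, a field containing $L_j$. So $L_j$ contains no uniformizer for $G$, which proves the claim.

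The ramification formula now gives $\Sigma_j\preceq K_Y-\nu^*K_{Y'}+CH_0$. Add the pullback of (4.1), and use $-p^*K_{X_0}\preceq CH$. ∎

### 4.2. Logarithmic Wronskians

**Lemma 4.3.** *Let $\Gamma'$ be a subgroup of $U_j\cap L_0$ containing a transcendence basis of $L_0/k_0$. Let $\gamma_1+\dots+\gamma_m=1$ be a unit equation with terms in $\Gamma'$. On every smooth model $\mu\colon Y\to Y_0$, the polar divisors of the $\gamma_i$ satisfy*
$$(\gamma_i)_\infty\preceq w\,(2K_Y+\Sigma_j+CH_0),$$
*where $w>0$ depends only on $m$ and $s$, and $C$ depends only on $p\colon Y_0\to X_0$ and $H$.*

*Proof.* Let $J$ be the $L_0$-vector space of jets of order $m$ relative to $k_0$, and let $\operatorname{jet}\colon L_0\to J$ be the jet map. The graded pieces of $J$ are $\operatorname{Sym}^i\Omega_{L_0/k_0}$ for $0\le i\le m$. Hence
$$\det J=(\det\Omega_{L_0/k_0})^{\otimes w}$$
for an integer $w=w(m,s)>0$. For a tuple $I$ of $\dim J$ elements of $\Gamma'$, put
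$$W_I=\bigwedge_{\gamma\in I}\frac{\operatorname{jet}(\gamma)}{\gamma}\in\det J.$$

The field of constants of the relative derivations is $k_0$. By the classical Wronskian criterion, the jets of $\gamma_1,\dots,\gamma_m$ are therefore independent over $L_0$. The jets of the monomials in a transcendence basis span $J$. We can thus complete $\gamma_1,\dots,\gamma_m$ to a tuple $I$ with $W_I\ne0$. Let $I_i$ be obtained from $I$ by replacing $\gamma_i$ with $1$. Since $\operatorname{jet}(1)=\sum_l\operatorname{jet}(\gamma_l)$, we have
$$W_{I_i}=\gamma_iW_I.\tag{4.2}$$

Fix a transcendence basis $\xi_1,\dots,\xi_e$ of $k_0/\overline{\mathbb Q}$, and put $\eta=\bigwedge_l d\xi_l/\xi_l$. Wedging with $\eta$ turns each Wronskian into a rational section of $wK_Y$. We bound its pole along a prime divisor $G$, with local ring $\mathcal O_G$.

Suppose that $\partial_1,\dots,\partial_{s+e}$ is a basis of the derivations of $L_0/\overline{\mathbb Q}$ whose first $s$ members vanish on $k_0$. Evaluate the section attached to a tuple $I'$ on $(\partial_1\wedge\dots\wedge\partial_{s+e})^{\otimes w}$. Up to a nonzero constant, the result is
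$$\det\Bigl(\frac{\partial_1^{\beta_1}\cdots\partial_s^{\beta_s}\gamma}{\gamma}\Bigr)_{\gamma\in I',\ |\beta|\le m}\cdot\eta(\partial_{s+1},\dots,\partial_{s+e})^w.\tag{4.3}$$

First take the $\partial_l$ to be an $\mathcal O_G$-basis of the vector fields logarithmic along $G$. Such a choice is possible because those vanishing on $k_0$ form a saturated submodule. We then have $\partial_lu/u\in\mathcal O_G$ for every $u\in L_0^*$. By induction on $|\beta|$, all the entries in (4.3) are regular, and so is the last factor. Thus the section has a pole of order at most $w$ along any $G$.

Now suppose that $\eta$ is regular along $G$, and take the $\partial_l$ to be a basis of all regular vector fields. There are two cases in which (4.3) is again regular, so that the section has no pole.

- *The divisor $G$ is vertical.* Choose $\xi\in k_0^*$ of order $a\neq0$ along $G$, and write $\xi=u\varpi^a$ with $u$ a unit and $\varpi$ a uniformizer. For $l\le s$, the equation $\partial_l\xi=0$ gives $a\,\partial_l\varpi/\varpi=-\partial_lu/u$. Hence $\partial_1,\dots,\partial_s$ are automatically logarithmic.
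- *Every element of $\Gamma'$ is a unit along $G$.* Then the entries are visibly regular.

Let $\Pi$ be the sum of $\Sigma_j$, the reduced exceptional divisor of $\mu$, and the strict transform of the polar locus of $\eta$ on $Y_0$. We have shown that $W_I$ and $W_{I_i}$ define global sections of $w(K_Y+\Pi)$. By (4.2), $(\gamma_i)_\infty\preceq w(K_Y+\Pi)$. As $Y_0$ is smooth, the reduced exceptional divisor is at most $K_Y-\mu^*K_{Y_0}$. Therefore $\Pi\preceq K_Y+\Sigma_j+CH_0$. ∎

*Proof of Theorem 4.1.* Choose finitely many unit equations whose terms generate $L_0$. Let $\Gamma_0$ be the group generated by these terms, and choose $j_0$ with $\Gamma_0\subset U_{j_0}$. On a model where all the terms are morphisms to $\mathbb P^1$, the sum of their polar divisors is big. Thus $H_0\preceq C\sum_\gamma(\gamma)_\infty$. Pulling back by $g^\ell$, we obtain on a sufficiently high model
$$H_\ell\preceq C\sum_\gamma(\sigma^\ell\gamma)_\infty.$$

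The group $\sigma^\ell\Gamma_0$ lies in $U_{\ell+j_0}\cap L_0$. It contains a transcendence basis of $L_0/k_0$, because $L_0$ is algebraic over $\sigma^\ell L_0$. Applying $\sigma^\ell$ to our equations gives unit equations with the same numbers of terms. Lemma 4.3 therefore yields
$$H_\ell\preceq C'(2K_Y+\Sigma_{\ell+j_0}+CH_0),$$
with $C'$ independent of $\ell$. Lemma 4.2 completes the proof. ∎

## 5. The case of an arbitrary base

Let $\psi$ and $x$ be as in Theorem 1.1, and suppose that $\hat h(x)=0$. Fix $\rho$ with $\lambda_1(\varphi)<\rho<d$. By Lemmas 2.3 and 3.1, $h(x_n)=O(\rho^n)$.

For large $n$, the images of the $b_n$ in $X_0$ form a generic orbit of $\varphi_0$. Let $\beta_n$ be their heights, with $\beta_n=1$ if $X_0$ is a point. Since $\lambda_1(\varphi_0)\le\lambda_1(\varphi)$, Lemma 2.3 gives
$$\beta_{n+j}\le C\rho^j\beta_n.\tag{5.1}$$

The orbit of $x$ is not assumed to be generic, so it may return infinitely often to the locus where $\Phi$ is undefined. Choose a dense open set $V\subset X\times\mathbb P^r$ on which $\Phi$ is smooth, and put $\mathcal N=\{n:x_n\in V\}$. By Proposition 2.2(1), almost all $n$ belong to $\mathcal N$. In particular, $\mathcal N$ has bounded gaps. For $n\in\mathcal N$, set $h_n=h(\Phi(x_n))$. For other $n$, give $h_n$ its value at the next element of $\mathcal N$. By Lemma 2.1(1),
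$$h_n=O(\rho^n),\qquad\text{and}\qquad\beta_n\le Ch_n\ \text{ for }n\in\mathcal N.\tag{5.2}$$

**Lemma 5.1.** *For each $t\geq1$ there is $c_t>0$ such that $h_{n+t}\ge c_th_n$ for all large $n$.*

*Proof.* Since the gaps are bounded, it is enough to prove this, for every $t$, when $n$ and $n+t$ lie in $\mathcal N$. Over a dense open subset of $X$, the map $\psi^t$ is regular and quasi-finite. Let $V_t$ be the part of $V\cap\psi^{-t}(V)$ above that subset. It contains $x_n$ for all large $n$ under consideration, because $(b_n)$ is generic.

The map $g^t\circ\Phi=\Phi\circ\psi^t$ is regular on $V_t$. By faithful flatness of $\Phi$ on local rings, $g^t$ is regular on the open set $\Phi(V_t)$. The fibres of $\Phi\circ\psi^t$ in $V_t$ have dimension at most the relative dimension of $\Phi$. Hence $g^t$ is quasi-finite on $\Phi(V_t)$, and Lemma 2.1(3) applies. ∎

**Lemma 5.2.** *We have $h_n\le C\beta_n$ for all large $n$.*

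*Proof.* The class in Lemma 3.5 becomes big after adding a large multiple of an ample class from $X_0$. So for each $t$,
$$h_n\le Cd^{-t}h_{n+t}+C_t\beta_n\qquad\text{for almost all }n.\tag{5.3}$$
Fix $t$ with $C(\rho/d)^t\le\frac14$. Given a large $n$, put
$$u_i=\rho^{-it}h_{n+it}/\beta_n\qquad(i\geq0).$$

If (5.3) holds at $n+it$, then (5.1) gives $u_i\le\frac14u_{i+1}+C'$, with $C'$ independent of $n$ and $i$. In that case $u_{i+1}\ge2u_i$ as soon as $u_i\ge2C'$. At every step, Lemma 5.1 gives $u_{i+1}\ge c'u_i$ for a fixed $c'\in(0,1)$.

The exceptions to (5.3) have Banach density zero. Hence there is $M\ge1$, independent of $n$ and $i$, such that the number $e_i$ of exceptions among the first $i$ steps satisfies
$$2^{i-e_i}(c')^{e_i}\ge M^{-1}(3/2)^i.$$
If $u_0\ge2C'M$, induction gives $u_i\ge M^{-1}(3/2)^iu_0$ for all $i$. But the sequence $(u_i)$ is bounded by (5.2). Therefore $u_0<2C'M$. ∎

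*Proof of Theorem 1.1.* If $\hat h(x)>0$, then (1) holds by Lemma 3.1. Suppose that $\hat h(x)=0$.

If $X_0$ were a point, Lemma 5.2 and Northcott's theorem would show that the points $\Phi(x_n)$ form a finite set. They are dense in $Y_0$, which has positive dimension. Hence $\dim X_0>0$, and $\beta_n\to\infty$.

Take $Y$ as in Theorem 4.1. Vojta's inequality, with $D=0$ and $A=H_0$, gives $h_{K_Y}\le h_{H_0}+O(1)$ outside a proper closed subset. Adding $H_0$ to a pseudo-effective class makes it big. Theorem 4.1, Lemma 2.1(2) and Proposition 2.2(1) therefore give
$$h_{n+\ell}\le Ch_n+Cd^{-t}h_{n+\ell+j_0+t}+O_{\ell,t}(1)\qquad\text{for almost all }n.$$
Using (5.1), (5.2) and Lemma 5.2, we obtain
$$\beta_{n+\ell}\le C\beta_n+C(\rho/d)^t\beta_{n+\ell}+O_{\ell,t}(1)\qquad\text{for almost all }n.$$

Fix $t$ with $C(\rho/d)^t\le\frac12$. Since $\beta_n\to\infty$, there is a constant $C_*$, independent of $\ell$, such that
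$$\beta_{n+\ell}\le C_*\beta_n\qquad\text{for almost all }n.$$
Multiply these inequalities along a progression of step $\ell$, using (5.1) at the exceptional indices. This gives $\limsup\beta_n^{1/n}\le C_*^{1/\ell}$. As $\ell$ is arbitrary, the factor $(X_0,\varphi_0)$ satisfies (2). ∎

*Proof of Corollary 1.2.* If $d\le\lambda_1(\varphi)$, apply Lemma 3.1(1). Suppose that $d>\lambda_1(\varphi)$. By Proposition 2.2(3), no factor of $\varphi$ has $1$ as a multiplier. By Proposition 2.2(4), no generic orbit on a factor of positive dimension has arithmetic degree $1$. Hence the first alternative of Theorem 1.1 holds.

For a triangular map, the truncation to the first $i$ variables has the multipliers $\deg_{x_l}f_l$ for $l\le i$. It is therefore cohomologically hyperbolic. Generic orbits project to generic orbits, and the case of one variable is classical. The assertion follows by induction on $i$. ∎

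## 6. The case of a toric base

Throughout this section, $\varphi$ is an isogeny of a torus $T$, and $(b_n)$ is a dense orbit. This orbit is generic by Proposition 2.2(2). We must exclude the second alternative of Theorem 1.1, and we must treat maps of power type.

### 6.1. Factors of monomial maps

**Lemma 6.1.** *On every factor $(X_0,\varphi_0)$ of $(T,\varphi)$ of positive dimension, the image of $(b_n)$ has arithmetic degree greater than $1$.*

*Proof.* Pull back a nonzero rational form of top degree from $X_0$. Multiply it by a rational function to obtain a regular form $\omega$ on $T$ with no zeros in codimension one. This determines $\omega$ up to a constant times a character. Write $\omega=\sum_{m\in\Xi}\chi^m\omega_m$, with the $\omega_m$ nonzero and translation invariant.

Since $\varphi$ is étale and preserves the fibration, $\varphi^*\omega$ has the same defining properties as $\omega$. Hence $A\Xi$ is a translate of $\Xi$, and $\Xi$ is a point by Lemma 2.5. The general fibres of $T\dashrightarrow X_0$ are therefore integral manifolds of a fixed subspace of the Lie algebra of $T$. As they are algebraic, their components are open in cosets of a subtorus $T_0$, which is stable under $\varphi$.

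Thus $T/T_0\dashrightarrow X_0$ is generically finite. The induced orbit on $T/T_0$ is dense, so its arithmetic degree equals the dynamical degree, which exceeds $1$ by Lemma 2.5. Lemma 2.1 transfers this to $X_0$. ∎

### 6.2. Maps of power type

**Proposition 6.2.** *Assume Vojta's inequality. Let $\psi$ be a map of power type over $\varphi$, with $d>\lambda_1(\varphi)$. Then $\hat h(x)>0$ for every point $x$ with a dense orbit.*

*Proof.* Suppose that $\hat h(x)=0$. Then $h(x_n)=O(\rho^n)$ for a fixed $\rho$ with $\lambda_1(\varphi)<\rho<d$.

*Step 1: reduction to a single equation.* Let $k_1/k$ be the field of definition of the hyperplanes $P_i=0$. It is finite and Galois, since these hyperplanes are the components of the ramification divisor of $F$. The map $F$ is defined over $k$ and matches them with the hyperplanes $P_i^\sigma=0$. Hence $k_1=k\cdot\sigma k_1$.

Let $T_1$ be the normalization of $T$ in $k_1$. Then $\varphi$ lifts to $T_1$, and $T_1$ is a component of the pullback of $T_1\to T$ by $\varphi$. As the cover is Galois and $\varphi$ is étale, its reduced branch divisor $B$ satisfies $\varphi^*B=B$. By Lemma 2.5 and purity, the cover is étale, so $T_1$ is a torus.

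The lift of $\varphi$ is a translate of an isogeny with the same eigenvalues as $\varphi$. Since $1$ is not among them, the lift has a fixed point, which we take as origin. The orbit lifts to a dense orbit with comparable heights. We may therefore assume that $k_1=k$.

Replace $\psi$ by an iterate so that $\tau$ is the identity, and put $y=P_1/P_0$. Then
$$\sigma y=c\,y^d\qquad\text{for some }c\in k^*.\tag{6.1}$$
For large $n$, the point $x_n$ lies on none of the hyperplanes, since otherwise the rest of the orbit would too. So $y_n=y(x_n)$ is defined and nonzero, and $h(y_n)=O(\rho^n)$. The points $(b_n,y_n)$ are dense in $T\times\mathbb G_m$.

These properties persist if we replace $y$ by $ay^N$, with $a\in k^*$ and $N\ge1$. This substitution replaces $c$ by $c^N\sigma(a)/a^d$.

*Step 2: normalizing $c$.* Write $\sigma^ty=c_ty^{d^t}$, and let $D$ be the divisor of $c$ on $T$. Consider the possibly infinite sum
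$$E=\sum_Pe_PP=\sum_{j\ge0}d^{-j-1}(\varphi^j)^*D.$$
Since $\varphi$ is étale, its coefficients are
$$e_P=\sum_{j\ge0}d^{-j-1}\operatorname{ord}_{\varphi^j(P)}(c)=\lim_{t\to\infty}d^{-t}\operatorname{ord}_P(c_t).$$
We have $D=dE-\varphi^*E$. Each $e_P$ is rational, because the forward orbit of $P$ is either finite or eventually avoids the components of $D$.

For the same reason, only finitely many primes with $e_P\ne0$ have the form $\varphi^j(P')$, with $j\geq0$ and $P'$ a component of $D$. Let $\mathcal S$ be the set of all other primes with $e_P\neq0$. Then
$$P\in\mathcal S\ \text{ and }\ \varphi(P')=P\quad\Longrightarrow\quad P'\in\mathcal S\ \text{ and }\ e_{P'}=e_P/d.\tag{6.2}$$

The substitution $y\mapsto ay^N$ changes $E$ to $NE-\operatorname{div}(a)$. Every divisor on $T$ is principal, so we can arrange that $E$ has support exactly $\mathcal S$. Property (6.2) is preserved, and the new divisor $D=dE-\varphi^*E$ is also supported on $\mathcal S$.

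Let $M'\subset M$ be the saturated lattice spanned by the differences of exponents in the equations of the primes in $\mathcal S$. It is stable under $A$ by (6.2), and it defines a quotient torus $T'$. We have $c=c'\chi^m$ with $c'\in\overline{\mathbb Q}(T')$ and $m\in M$. Since $d$ is not an eigenvalue of $A$, we can solve $Nm+(A-d)m'=0$ with $N\geq1$ and $m'\in M$. After replacing $y$ by $\chi^{m'}y^N$, we have $c\in\overline{\mathbb Q}(T')$.

We may now replace $T$ by $T'$. Lemma 3.1, applied to the map (6.1) of $T\times\mathbb P^1$, gives
$$h(y_n)\le Ch(b_n).\tag{6.3}$$
If $\mathcal S$ is empty, then $T$ is a point, and (6.3) contradicts density by Northcott's theorem. Otherwise there is a reduced divisor $R$, supported on $\mathcal S$, whose Newton polytope has full dimension. Replace $R$ by $(\varphi^j)^*R$ for large $j$. By (6.2), we may assume that
$$0<|e_P|<1\quad\text{for every component }P\text{ of }R.\tag{6.4}$$

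*Step 3: an inequality of divisors.* Choose a smooth projective toric compactification $\overline T$ whose fan refines the normal fan of that polytope. The closure $\overline R$ is big and contains no torus-fixed point.

For a divisorial valuation $v$ over $\overline T\times\mathbb P^1$, let $a(v)\in\mathbb Z_{\ge0}$ be its log discrepancy with respect to the full toric boundary. The divisor $\overline R\times\mathbb P^1$ contains no stratum of that boundary. Adding a small multiple of it thus keeps the pair log canonical, so there is $\varepsilon>0$ with
$$2\varepsilon\,v(\overline R)\le a(v)\quad\text{for all }v.$$

Given $t$, choose a smooth model $Y\to\overline T\times\mathbb P^1$ on which $\sigma^ty$ is a morphism and the reduced preimage $D_Y$ of $(\overline T\setminus T)\times\mathbb P^1$ has simple normal crossings. Represent $K_Y$ by the invariant volume form, so that its coefficient at $v$ is $a(v)-1$. We claim that, for large $t$, the pullback of $\overline R$ satisfies
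$$\varepsilon\overline R\le K_Y+D_Y+Cd^{-t}\bigl((\sigma^ty)_0+(\sigma^ty)_\infty\bigr).\tag{6.5}$$
We compare coefficients at a prime divisor $G$ of $Y$, with valuation $v$.

- If $G\subset D_Y$ or $a(v)\ge2$, then the coefficient of $K_Y+D_Y$ is at least $a(v)/2\geq\varepsilon v(\overline R)$.
- If $G\not\subset D_Y$ and $a(v)=0$, then $G$ is the strict transform of $y=0$ or $y=\infty$. Here $v(\overline R)=0$ and $|v(\sigma^ty)|=d^t$, so $C\ge1$ suffices.
- If $G\not\subset D_Y$ and $a(v)=1$, we may assume that $v(\overline R)>0$. The restriction of $v$ to $k$ is then $q\operatorname{ord}_P$, for an integer $q\geq1$ and a divisor $P$ over $T$. Computing on the product of $\mathbb P^1$ with a model containing $P$ gives $a(v)\ge q\,a_T(P)$, where $a_T$ is the log discrepancy on $T$. Hence $q=1$, and $P$ is a component of $R$ on $T$ itself. By (6.4),
$$d^{-t}|v(\sigma^ty)|=|v(y)+d^{-t}\operatorname{ord}_P(c_t)|$$
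is bounded below by a positive constant for large $t$, since $v(y)$ is an integer. As $\varepsilon v(\overline R)\le\frac12$, a fixed $C$ suffices.

This proves (6.5).

*Step 4: conclusion.* The coordinates of all the $b_n$ are $S$-units for a single finite set $S$. The points $(b_n,y_n)$ are therefore $S$-integral with respect to $D_Y$. Vojta's inequality bounds their height with respect to $K_Y+D_Y$ by $\varepsilon'h(b_n,y_n)+O(1)$ outside a proper closed subset, for any $\varepsilon'>0$. By (6.5), (6.3) and Lemma 2.3, we obtain for almost all $n$
$$\varepsilon h_{\overline R}(b_n)\le\varepsilon'h(b_n,y_n)+Cd^{-t}h(y_{n+t})+O(1)\le C\bigl(\varepsilon'+(\rho/d)^t\bigr)h(b_n)+O(1).$$
Since $\overline R$ is big and $h(b_n)\to\infty$, this is impossible when $t$ is large and $\varepsilon'$ is small. ∎

*Proof of Theorem 1.3.* The case where the base is a point is classical. Otherwise, the image of a dense orbit enters the torus, and from then on it is a dense, hence generic, orbit of $\varphi$.

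If $d\le\lambda_1(\varphi)$, apply Lemma 3.1(1) and the conjecture for monomial maps. Suppose that $d>\lambda_1(\varphi)$. If $\psi$ is of power type, apply Proposition 6.2 and Lemma 3.1(2). If it is not, apply Theorem 1.1, whose second alternative is excluded by Lemma 6.1. In both cases $h(\psi^n(x))\asymp d^n$. ∎

## Appendix A. Proof of Proposition 3.2

For a single endomorphism of projective space, a statement of this kind is due to Hwang and Nakayama [HN11]. Here the coefficients change under iteration, and we argue directly.

Work over $\bar k$. Let $\Delta=\bigcup_j\Delta_j$, and let $P_i$ be equations of its components $Z_i$. By (3.1), $F^{-1}(\Delta^\sigma)\subset\Delta$. The map $F$ is finite and surjective, and $\Delta$ and $\Delta^\sigma$ have the same number of components. Hence $F^{-1}(\Delta^\sigma)=\Delta$. The ramification divisor of $F$ is then $F^*\Delta^\sigma-\Delta$. Its degree is $(r+1)(d-1)$, so
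$$\deg\Delta=r+1.\tag{A.1}$$

Let $\mathcal M$ be the module of $1$-forms on $\mathbb A^{r+1}$ that are regular outside the cone over $\Delta$ and logarithmic at its generic points. It is a finitely generated graded reflexive module of rank $r+1$, where $z_i$ and $dz_i$ have degree $1$.

The map of affine cones defined by $F$ is finite and flat, and it is étale outside the cone over $\Delta$. Thus $F^*\mathcal M^\sigma\to\mathcal M$ is an isomorphism in codimension one. Both modules are reflexive, so it is an isomorphism.

Pullback by $F$ multiplies the degrees of minimal generators by $d$, while $\mathcal M^\sigma$ and $\mathcal M$ have generators in the same degrees. These degrees are therefore all zero. So $\mathcal M$ is generated by its degree-zero part $\mathcal M_0$. Moreover, $\omega\mapsto F^*\omega^\sigma$ is a bijection of this finite-dimensional space.

The residue of a form $\omega\in\mathcal M_0$ along the cone over $Z_i$ is a rational function on $Z_i$. We claim that it is constant. This is clear if $r=1$. For $r\ge2$ and every $j$, the residue is a constant multiple of the pullback of a rational function under a finite map $F^{(j)}\colon Z_i\to Z_{i'}^{\sigma^j}$. On normalizations, this pullback multiplies the degree of the polar divisor by $d^j\deg Z_i/\deg Z_{i'}$. A nonconstant residue would thus have polar degree at least $d^j/(r+1)$ for every $j$, which is absurd.

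Subtracting a linear combination of the $dP_i/P_i$ from $\omega$ therefore leaves a regular form of degree zero, and such a form vanishes. Hence the $dP_i/P_i$ generate $\mathcal M$, which has rank $r+1$. By (A.1), the $P_i$ are exactly $r+1$ independent linear forms. The preimage of each hyperplane $P_i^\sigma=0$ is a single hyperplane $P_{\tau(i)}=0$, and so $P_i^\sigma\circ F=c_iP_{\tau(i)}^d$. ∎
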